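\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\claim}[1]{\par\smallskip\noindent{\bf Claim #1:}}
\newenvironment{cpf}[1]{\par\noindent{\bf Proof of Claim #1:}}{$\Box$\par\smallskip}

\begin{document}
\title{A Short Proof of the Erd\H{o}s--P\'osa Property for Immersions in 4-Edge-Connected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
An immersion of a graph $H$ in a graph $G$ represents the vertices of $H$ by distinct vertices of $G$, and the edges of $H$ by edge-disjoint paths and cycles.
Liu proved that a graph with 4-edge-connected components either has $k$ edge-disjoint immersions of $H$, or has a set of edges meeting all of them whose size is bounded in terms of $H$ and $k$.
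We give a short proof of this theorem and of its extensions in Liu's paper.
The proof needs no structure theorem for excluded immersions.
Its only outside tools are the grid theorem and the max-flow min-cut theorem.
\end{abstract}

\section{Introduction}

All graphs here are finite; loops and parallel edges are allowed.
Two natural problems are attached to a family of subgraphs of a graph: to {\em pack} many disjoint members, and to {\em cover} all members with few vertices.
The {\em Erd\H{o}s--P\'osa property} asks that the optimum of the second problem be bounded by a function of the optimum of the first.
Erd\H{o}s and P\'osa \cite{ep} established it for cycles, and Robertson and Seymour \cite{rsV} showed that $H$-minors have it exactly when $H$ is planar.

For immersions, one packs edge-disjoint subgraphs and covers with edges.
An {\em $H$-immersion} in $G$ is a pair $\Pi=(\pi_V,\pi_E)$ with the following properties.
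\begin{itemize}
\item The map $\pi_V:V(H)\to V(G)$ is injective.
\item The map $\pi_E$ sends each non-loop edge $uv$ of $H$ to a path of $G$ between $\pi_V(u)$ and $\pi_V(v)$, and each loop at $v$ to a cycle of $G$ (possibly a loop) through $\pi_V(v)$.
\item No edge of $G$ lies in the images of two different edges of $H$.
\end{itemize}
Immersions are {\em edge-disjoint} if no edge of $G$ is used by two of them.
Our purpose is to give a short proof of the following theorem.

\begin{theorem}[Liu \cite{liu}]\label{main}
For each graph $H$ there is a function $f:\mathbb N\to\mathbb N$ with the following property.
If all components of a graph $G$ are 4-edge-connected and $G$ does not have $k$ edge-disjoint $H$-immersions, then $G-Z$ has no $H$-immersion for some $Z\subseteq E(G)$ with $|Z|\le f(k)$.
\end{theorem}

Kakimura and Kawarabayashi \cite{kk} obtained the case of complete $H$ and 4-edge-connected $G$.
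The conclusion fails for 3-edge-connected graphs in general \cite{kk,liu}.
However, no connectivity is needed when $H$ is connected, loopless, planar and subcubic, by work of Giannopoulou, Kwon, Raymond and Thilikos \cite{gkrt}.

Like Liu, we prove more.
A {\em bond} is a minimal nonempty edge-cut.
Call a graph {\em good} if each of its bonds of size three consists of three parallel edges.

\begin{theorem}\label{strong}
The conclusion of Theorem \ref{main} holds for all good graphs $G$.
\end{theorem}

Graphs with 4-edge-connected components are good, and so are Eulerian graphs.
So are the graphs with ``nearly 3-cut free'' components, which are the subject of the strongest form of Liu's theorem \cite[Theorem 7.5]{liu}.

Liu's half-integral theorem follows as well.
For loopless $H$, a {\em half-integral $H$-immersion} is defined like an $H$-immersion, except that an edge of $G$ may lie on two of the paths.

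\begin{theorem}[Liu \cite{liu}]\label{half}
For each loopless graph $H$ there is a function $f:\mathbb N\to\mathbb N$ such that, for all graphs $G$ and positive integers $k$, one of the following holds.
\begin{enumerate}
\item $G$ has $k$ half-integral $H$-immersions such that each edge of $G$ lies on at most two of their $k|E(H)|$ paths.
\item $G-Z$ has no half-integral $H$-immersion for some $Z\subseteq E(G)$ with $|Z|\le f(k)$.
\end{enumerate}
\end{theorem}

\subsection{Overview of this paper}

We keep the outer plan of \cite{liu}.
If there is no small cover, then the $H$-immersions point to a highly connected part of $G$, and edge-connectivity gives a routing structure in that part.
The proof has four ingredients.

\subsubsection{Ingredient 1: havens and thorns}

We describe the highly connected part by a haven, an edge version of a notion of Seymour and Thomas \cite{st}.
The routing structure is Liu's thorns: edge-disjoint connected subgraphs that pairwise intersect.
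Section \ref{sec:thorns} shows that, when there are many thorns, a cut condition suffices for finding edge-disjoint paths.
This is an edge form, with a weaker bound, of a theorem of Robertson and Seymour \cite[(5.4)]{rsXIII}; compare \cite[Lemma 4.3]{liu}.
We derive it directly from the max-flow min-cut theorem.

\subsubsection{Ingredient 2: one extremal cut}

The main simplification is in Section \ref{sec:packing}.
We choose $k$ immersions greedily, each avoiding a bounded set of edges determined by the earlier ones.
They may overlap heavily.
We then take the cut that most violates the cut condition for all of them together.
The greedy choice keeps the immersions apart on one side of this cut, and the thorns reroute them on the other side.

The bounded sets come from a version of Marx's bound on the number of important separators \cite{marx}; a related branching argument from \cite{rsXXIII} is used in \cite{liu}.
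This step replaces the spider theorems, the structure theorem and the iterated isolation argument in Sections 3--5 of \cite{liu}.

\subsubsection{Ingredient 3: 4-edge-connectivity and grids}

Section \ref{sec:grid} finds thorns in good graphs.
For this Liu passes to the line graph, and combines the grid theorem with the grid immersion theorem of Chudnovsky, Dvo\v{r}\'ak, Klimo\v{s}ov\'a and Seymour \cite{cdks}.
We apply the grid theorem to $G$ itself and construct the thorns explicitly.
We do not use the theorem of \cite{cdks}, but we borrow two ideas from its proof: treating local and far-reaching attachments to the grid separately, and pairing the latter through a connected subgraph.

\subsubsection{Ingredient 4: keeping the host graph fixed}

Section \ref{sec:EP} obtains a haven from the absence of a small cover, by a form of the usual splitting argument for Erd\H{o}s--P\'osa problems.
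A haven in a piece of $G$ extends to a haven in $G$, where it already yields all $k$ immersions.
So the pieces need not be 4-edge-connected, and the contractions and labelled vertices of \cite[Section 7]{liu} are unnecessary.
Our last two steps, distributing the components of $H$ and doubling edges, are adapted from the end of that section.

\subsection{Notations}

We write $[n]=\{1,\dots,n\}$.
Connected graphs are nonempty, and a path may consist of one vertex.
Two subgraphs or vertex sets {\em meet} if they share a vertex, and {\em miss} each other otherwise.
For $X\subseteq V(G)$, let $\delta_G(X)$ be the set of edges between $X$ and $V(G)-X$, and let $d_G(X)=|\delta_G(X)|$.
We drop the subscript for the graph named $G$.
The function $d$ is {\em submodular}: $d(X\cap Y)+d(X\cup Y)\le d(X)+d(Y)$.
The {\em load} of a list of vertex pairs $(u_1,v_1),\dots,(u_q,v_q)$ is the function
\[
\mu(X)=|\{i:u_i\in X\}|+|\{i:v_i\in X\}|.
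\]
Vertices may be repeated in such a list, even within a pair.

\section{Havens and thorns}\label{sec:thorns}

A {\em haven of order $\theta$} in $G$ is a map $\beta$ that assigns to each $Z\subseteq E(G)$ with $|Z|\le\theta$ a component $\beta(Z)$ of $G-Z$, so that $\beta(Z')\subseteq\beta(Z)$ whenever $Z\subseteq Z'$.

Connected subgraphs $T_1,\dots,T_t$ of $G$ are {\em thorns} if they are pairwise edge-disjoint and any two of them meet.
Unlike \cite{liu}, we allow a thorn to be a single vertex, so $t$ copies of one vertex are $t$ thorns.
A haven $\beta$ of order at least $t$ {\em controls} the thorns if every $T_i$ meets $\beta(Z)$ whenever $|Z|<t$.

Once thorns are fixed, a set $X\subseteq V(G)$ is {\em small} if it misses some thorn.
Every thorn meets that thorn and so has a vertex outside $X$.
Consequently:
\begin{equation}\label{small}
\text{if $X$ is small, then every thorn meeting $X$ has an edge in $\delta(X)$.}
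\end{equation}
In particular, a small set $X$ meets at most $d(X)$ thorns.

The next lemma links prescribed pairs of vertices.
The idea is to send each vertex to a thorn of its own without using the edges of any thorn.
If a cut prevents this, we give up the few thorns responsible, and the maximum flow goes up.

\begin{lemma}\label{link}
Let $G$ have $t\ge 2p^2$ thorns, and let $(u_1,v_1),\dots,(u_q,v_q)$ be vertex pairs with load $\mu$, where $2q\le p$.
If $d(X)\ge\mu(X)$ for every small set $X$, then $G$ has edge-disjoint paths $P_1,\dots,P_q$ such that $P_i$ joins $u_i$ to $v_i$.
\end{lemma}

\begin{proof}
We may assume that $p=2q>0$.
For $I\subseteq[t]$ and $X\subseteq V(G)$, let $G_I=G-\bigcup_{i\in I}E(T_i)$ and
\[
c_I(X)=\mu(V(G)-X)+d_{G_I}(X)+|\{i\in I: T_i\text{ meets }X\}|.
\]
Let $\gamma(I)$ be the minimum of $c_I$, so $0\le\gamma(I)\le c_I(\emptyset)=p$.
Among the sets $I$ with $|I|\ge t-p\gamma(I)$, of which $[t]$ is one, choose $I$ with $\gamma(I)$ maximum.

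\claim{1} $\gamma(I)=p$.

\begin{cpf}{1}
Suppose that $\gamma(I)<p$.
Each of the three terms of $c_I$ is submodular, so the union $Y$ of all minimizers of $c_I$ is a minimizer.
Let $J=\{i\in I:T_i\text{ misses }Y\}$.
Then
\[
|J|\ge|I|-\gamma(I)>t-p(\gamma(I)+1)\ge p .
\]
The choice of $I$ gives $\gamma(J)\le\gamma(I)$, so there is a set $X$ with $c_J(X)\le\gamma(I)<p$.
Since $|J|>p$, the set $X$ is small.
By \eqref{small}, each thorn $T_i$ with $i\in I-J$ that meets $X$ contributes an edge to $\delta_{G_J}(X)-\delta_{G_I}(X)$.
Hence $c_I(X)\le c_J(X)$.
So $X$ minimizes $c_I$, and $X\subseteq Y$.
But then $X$ misses all thorns indexed by $J$, and $c_J(X)=\mu(V(G)-X)+d(X)\ge p$, a contradiction.
\end{cpf}

Give the edges of $G_I$ capacity one.
Add a source with an arc of capacity $\mu(\{v\})$ to each vertex $v$.
For each $i\in I$, add a node with an arc of infinite capacity from each vertex of $T_i$, and an arc of capacity one to a common sink.
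A cut whose source side intersects $V(G)$ in $X$ has capacity at least $c_I(X)\ge p$, so there is an integral flow of value $p$.
It gives $p$ edge-disjoint paths in $G_I$ from $u_1,v_1,\dots,u_q,v_q$ to thorns with distinct indices in $I$.
The two paths of a pair, together with their two thorns, form a connected subgraph.
These $q$ subgraphs are edge-disjoint and contain the required paths.
\end{proof}

\section{Packing immersions}\label{sec:packing}

The goal of this section is Lemma \ref{pack}: if a haven controls many thorns and always points to an $H$-immersion, then there are many edge-disjoint $H$-immersions.
No edge-connectivity is assumed here.

Fix an integer $p\ge2$ and more than $2p$ thorns in $G$.
A set $A\subseteq V(G)$ is {\em closed} if it is small, $d(A)\le p$, and $d(A')>d(A)$ for every small $A'\supsetneq A$.

\begin{lemma}\label{closed}
For every vertex $x$ there is a family $\B_x$ of at most $p^{p+1}$ closed sets with the following property.
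For every closed set $A$ containing $x$, the component of $G[A]$ containing $x$ lies inside a member of $\B_x$.
\end{lemma}

\begin{proof}
Let $Y$ be a subset of some closed set.
Choose a small set $B\supseteq Y$ with $d(B)$ minimum and, subject to that, with $B$ maximal.
Then $B$ is closed.
If $A$ is any closed set containing $Y$, then $d(A\cap B)\ge d(B)$, so $d(A\cup B)\le d(A)$ by submodularity.
The set $A\cup B$ meets at most $2p$ thorns, so it is small, and hence $B\subseteq A$.
Thus $B$ is the least closed set containing $Y$; denote it by $\cl(Y)$.

If $x$ is in no closed set, let $\B_x=\emptyset$.
Otherwise, let $\B_x$ consist of the sets reachable from $\cl(\{x\})$ by zero or more steps of the following kind: replace $B$ by $\cl(B\cup\{v\})$, where $v\notin B$ has a neighbor in $B$ and this closure is defined.
Each step has at most $p$ choices and strictly increases $d$.
Hence $|\B_x|\le1+p+\dots+p^p\le p^{p+1}$.

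Given a closed set $A$ containing $x$, let $B$ be maximal among the members of $\B_x$ contained in $A$; there is one, since $\cl(\{x\})\subseteq A$.
No vertex $v\in A-B$ has a neighbor in $B$, because $\cl(B\cup\{v\})\subseteq A$.
So $B$ contains the component of $G[A]$ containing $x$.
\end{proof}

It is convenient to break an $H$-immersion $\Pi$ into paths, which we call its {\em strands}.
The image of each non-loop edge is a strand.
If a loop at $v$ is mapped to a cycle of length at least two, we cut this cycle into two strands, at $\pi_V(v)$ and at one other vertex.
The remaining loops of $H$ are mapped to loops of $G$.
The ends of the strands are the {\em terminals} of $\Pi$.

The union of two edge-disjoint paths between distinct vertices $u,u'$ contains a cycle through $u$.
So if we replace the strands by any edge-disjoint paths with the same ends, and keep $\pi_V$ and the loops of $G$ used by $\Pi$, the result still contains an $H$-immersion.

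\begin{lemma}\label{pack}
Let $H$ be a graph, let $k\ge 1$, and let $p=4k|E(H)|+2$.
Let $\beta$ be a haven of order at least $p^{p+4}$ in a graph $G$ that controls $3p^2$ thorns.
If every $\beta(Z)$ contains an $H$-immersion, then $G$ has $k$ edge-disjoint $H$-immersions.
\end{lemma}

\begin{proof}
For $j=1,\dots,k$ in turn, choose an $H$-immersion $\Pi_j$ in $\beta(Z_j)$.
Here $Z_j$ consists of the loops of $G$ used by $\Pi_1,\dots,\Pi_{j-1}$, and the edges of $\delta(B)$ for all $B\in\B_x$ and all terminals $x$ of $\Pi_1,\dots,\Pi_{j-1}$.
This is possible since $|Z_j|\le p+p\cdot p^{p+1}\cdot p\le p^{p+4}$.
No loop of $G$ is used twice, so it suffices to replace all the strands of $\Pi_1,\dots,\Pi_k$ by edge-disjoint paths with the same ends.

List the pairs of ends of all these strands, and let $\mu$ be the load of the list, so $\mu(V(G))\le p$.
Choose a small set $A$ with $d(A)-\mu(A)$ minimum and, subject to that, with $A$ maximal.
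Comparison with the empty set gives $d(A)\le\mu(A)\le p$.
Every small $A'\supsetneq A$ satisfies $d(A')-d(A)>\mu(A')-\mu(A)\ge0$.
So $A$ is closed.

\claim{1} No component of $G[A]$ contains a terminal $x$ of $\Pi_i$ and a terminal $y$ of $\Pi_j$ with $i<j$.

\begin{cpf}{1}
Otherwise $y\in B$ for some $B\in\B_x$, by Lemma \ref{closed}.
Since $\delta(B)\subseteq Z_j$, the vertex $y$ lies in $\beta(Z_j)\subseteq\beta(\delta(B))$.
So the component $\beta(\delta(B))$ lies inside the small set $B$ and misses a thorn.
This is impossible, since $d(B)\le p$ and $\beta$ controls the thorns.
\end{cpf}

Keep every strand that lies in $G[A]$.
For each other strand $P$, let $u_P$ and $v_P$ be its first and last vertices outside $A$, and keep only the segment up to $u_P$ and the segment from $v_P$ onwards.
Each edge kept from $\Pi_j$ has an end in a component of $G[A]$ that contains a terminal of $\Pi_j$.
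No edge joins two components of $G[A]$, so by Claim 1 the kept paths are pairwise edge-disjoint.
None of them has an edge in $G-A$.
It remains to join the pairs $(u_P,v_P)$ by edge-disjoint paths in $G-A$.

At least $3p^2-p\ge2p^2$ thorns lie in $G-A$.
Let $X\subseteq V(G)-A$ miss one of them, and let $e(A,X)$ be the number of edges between $A$ and $X$.
Since $A\cup X$ is small, the choice of $A$ gives
\[
\mu(X)\le d(A\cup X)-d(A)=d_{G-A}(X)-e(A,X).
\]
Let $\mu'$ be the load of the pairs $(u_P,v_P)$.
Each $u_P$ or $v_P$ either is the corresponding end of $P$, or is reached from $A$ by an edge of its kept segment.
These edges are distinct, so
\[
\mu'(X)\le\mu(X)+e(A,X)\le d_{G-A}(X).
\]
Lemma \ref{link}, applied to $G-A$, now gives the required paths.
\end{proof}

\section{Havens in good graphs}\label{sec:grid}

In this section we prove that a haven of large order in a good graph controls many thorns, even after a few edges are deleted (Theorem \ref{control}).

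The {\em $n\times n$ grid} has vertex set $[n]^2$, with two points adjacent when they are at distance one.
A {\em model} $M$ of it in $G$ consists of pairwise disjoint trees of $G$, called {\em cells}, one for each point, together with one edge of $G$ between the cells of each two adjacent points.
For $S\subseteq[n]^2$, let $M(S)$ be the subgraph formed by the cells of the points of $S$ and the edges of the model between them.
The {\em rows} of $M$ are the subgraphs $M([n]\times\{y\})$, and its {\em columns} are the subgraphs $M(\{x\}\times[n])$.

The following lemma is the only place where goodness is used, and we first sketch its proof.
We divide the grid into blocks and mark small windows in each block.
If the windows of one block are connected to each other off the rest of the block, we use those connections to join $t$ disjoint paths in pairs.
Otherwise each block has a window that is attached only locally, and there the hypothesis on bonds lets two paths cross.

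\begin{lemma}\label{gridthorns}
Let $t\ge3$ and $n=t(8t^3+1)$.
If a good graph $G$ has a model $M$ of the $n\times n$ grid, then $G$ has $t$ thorns, each meeting at least $t$ columns of $M$.
\end{lemma}

\begin{proof}
Partition $[n]^2$ into a $t\times t$ array of square {\em blocks}, and give each block $Q$ local coordinates $\{0,1,\dots,8t^3\}^2$.
Let $r=t(t-1)$, and let $o_j=(8tj,8tj)$ for $j\in[r]$.
The {\em windows} of $Q$ are the $r$ connected subgraphs $M(o_j+[7]^2)$.
Let $F_Q$ be obtained from $M(Q)$ by deleting the vertices of the windows, and let $O_Q=M([n]^2-Q)$.
Both $F_Q$ and $O_Q$ are connected, and $F_Q$ contains every cell of $Q$ that has a coordinate divisible by $8$.

\medskip
\noindent{\bf Case 1:} For some block $Q$, all windows of $Q$ lie in one component $K$ of $G-V(F_Q)$.

For each $j\in[r]$, add to $K$ the edge of the model between the cells of $o_j+(1,1)$ and $o_j+(1,0)$, together with its end $v_j$ in the latter cell.
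The resulting graph is connected and edge-disjoint from $F_Q$.
In it, join $v_1,\dots,v_r$ in pairs, choosing the pairing and the paths to minimize the total length.
These paths are edge-disjoint, since an edge shared by two of them could be dropped by pairing their ends differently.
There are $\binom t2$ paths; name them $P_{ab}$ for $1\le a<b\le t$.
Give each $v_j$ a label $\lambda_j\in[t]$ so that the ends of $P_{ab}$ have labels $a$ and $b$.

Let $w=(8,-8)$.
Both coordinates of $o_j-\lambda_jw$ are multiples of $8$, and both increase with $j$ because $|\lambda_{j+1}-\lambda_j|<t$.
So there is a lattice path $L$ in $\mathbb Z^2$ from the first of these $r$ points to the last, passing through all of them, made of segments of length $8$ that go right or up.
The translates $L+aw$ for $a\in[t]$ are pairwise disjoint, because the sum of the coordinates increases strictly along $L$ and is unchanged by adding $w$.
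Their coordinates lie between $0$ and $8t(r+1)\le8t^3$, and each of their points has a coordinate divisible by $8$.
Moreover, $o_j\in L+\lambda_jw$.
Put
\[
L_a=(L+aw)\cup\{o_j+(1,0):\lambda_j=a\}.
\]
A translate that contains $o_j+(1,0)$ also contains $o_j$, so these sets are still disjoint.
Thus $M(L_1),\dots,M(L_t)$ are disjoint connected subgraphs of $F_Q$, and $M(L_a)$ contains every $v_j$ with label $a$.
Therefore the subgraphs $M(L_a)\cup\bigcup_{b>a}P_{ab}$, for $a\in[t]$, are thorns.
Each meets at least $8t(r-2)\ge t$ columns.

\medskip
\noindent{\bf Case 2:} Case 1 does not hold.

Then each block $Q$ has a window $W_Q$ in a component $K_Q$ of $G-V(F_Q)$ that misses $O_Q$.
Let $G_Q$ be the subgraph of $G$ induced by $V(M(Q))\cup V(K_Q)$.
These subgraphs are pairwise disjoint.
Indeed, let $Q'\ne Q$.
Then $K_Q$ misses $M(Q')\subseteq O_Q$.
So $K_Q$ is a connected subgraph of $G-V(F_{Q'})$ containing $W_Q\subseteq O_{Q'}$, and hence it misses $K_{Q'}$.

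In each block choose four vertices, called {\em ports}, one in the middle cell of each side.
Do this so that the facing ports of adjacent blocks are joined by an edge of the model.

\claim{1} Each $G_Q$ has four edge-disjoint paths from a vertex $s_Q$ of $W_Q$ to the four ports of $Q$, one to each port.

\begin{cpf}{1}
The central cell of $W_Q$, together with the three cells to its left, the three to its right and the three above it, forms a tree in the model.
Take a minimal subtree containing a chosen vertex from each of the three outermost cells.
It consists of three paths, which we call {\em legs}, that start at a vertex $s_Q$ of the central cell and are otherwise disjoint.
Each leg meets four rows or four columns.

Suppose that the four paths do not exist.
By the max-flow min-cut theorem, there is a set $X\subseteq V(G_Q)$ containing $s_Q$ such that $D=\delta_{G_Q}(X)$ satisfies
\begin{equation}\label{three}
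|D|+(\text{number of ports in }X)\le3 .
\end{equation}
Passing to the component containing $s_Q$, we may assume that $G[X]$ is connected.
Let $U$ be the union of the rows and columns of $M(Q)$ that have no edge in $D$.
At most three rows and three columns are omitted.
So $U$ is connected, and every subgraph of $M(Q)$ meeting four rows or four columns meets $U$.

Since $U$ has no edge in $D$, it either lies inside $X$ or misses $X$.
Suppose that it lies inside $X$.
For each port, take the line of four cells that starts at its cell and runs perpendicularly into the block.
This gives four disjoint connected subgraphs, each meeting $U$.
Each of them has its port in $X$ or an edge in $D$, contrary to \eqref{three}.
So $U$ misses $X$.

Each leg starts in $X$ and meets $U$, so $D$ consists of exactly one edge from each leg.
In particular, $F_Q$ has no edge in $D$.
It is connected, and its bottom row belongs to $U$, so it misses $X$.
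Hence $X\subseteq V(K_Q)$.
All neighbors of vertices of $K_Q$ lie in $K_Q\cup F_Q$, and therefore $\delta_G(X)=D$.

On each leg, the part beyond the edge of $D$ misses $X$ and meets $U$.
So the three edges of $D$ join the connected graph $G[X]$ to a single component of $G-X$, and $D$ is a bond of $G$.
Its edges are not parallel, since the legs share only $s_Q$.
This contradicts the assumption that $G$ is good.
\end{cpf}

For $a\in[t]$, let $R_a$ be the union of the paths from Claim 1 to the left and right ports in the $a$-th row of blocks, and the edges of the model joining the facing ports in that row.
Define $C_a$ likewise, using the top and bottom ports in the $a$-th column of blocks.
These $2t$ subgraphs are connected and pairwise edge-disjoint.
For all $a,b\in[t]$, both $R_a$ and $C_b$ contain $s_Q$, where $Q$ is the block in row $a$ and column $b$.
So the subgraphs $R_a\cup C_a$, for $a\in[t]$, are thorns, and each meets at least $t$ columns of $M$.
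\end{proof}

To find a grid at a given haven we use the tangle form of the grid theorem.
A {\em separation} of $G$ is a pair $(A,B)$ of edge-disjoint subgraphs with union $G$; its {\em order} is $|V(A)\cap V(B)|$.
A {\em tangle of order $N$} is a set $\T$ of separations of order less than $N$ such that
\begin{itemize}
\item $\T$ contains $(A,B)$ or $(B,A)$ for each separation $(A,B)$ of order less than $N$, and
\item $V(A_1)\ne V(G)$ and $A_1\cup A_2\cup A_3\ne G$ for all $(A_1,B_1),(A_2,B_2),(A_3,B_3)\in\T$.
\end{itemize}

\begin{theorem}[Grid theorem {\cite{rsX}, \cite[(2.3)]{rst}}]\label{grid}
For every $n\ge2$ there is $N\ge n$ such that, for every tangle $\T$ of order $N$ in a graph $G$, there is a model of the $n\times n$ grid in $G$ with the following property.
If $(A,B)\in\T$ has order less than $n$, then no column of the model is contained in $A$.
\end{theorem}

For disconnected $H$ we will need to tolerate a few deleted edges.
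Call $G$ {\em $z$-good} if it is a subgraph of a good graph $G^*$ such that at most $z$ edges of $E(G^*)-E(G)$ have an end in $V(G)$.
Good graphs are $0$-good.
If $G$ is $z$-good and $Z\subseteq E(G)$, then every component of $G-Z$ is $(z+|Z|)$-good.

\begin{theorem}\label{control}
For all $t\ge3$ and $z\ge0$ there is $\theta$ such that every haven of order at least $\theta$ in a $z$-good graph controls $t$ thorns.
\end{theorem}

\begin{proof}
Let $n=(t+z)(8(t+z)^3+1)$, let $N$ be given by Theorem \ref{grid}, and let $\theta=3Nt$.
Let $\beta$ be a haven of order at least $\theta$ in a $z$-good graph $G$, and let $G^*$ be as in the definition.

If some vertex lies in $\beta(Z)$ whenever $|Z|<t$, then $t$ copies of that vertex are the required thorns.
So assume that for each vertex $v$ there is a set $Z_v$ of fewer than $t$ edges such that $v$ is not in $\beta(Z_v)$.
For a separation $(A,B)$ of order less than $N$, let $Z_{A,B}$ be the union of the sets $Z_v$ over $v\in V(A)\cap V(B)$.
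The connected graph $\beta(Z_{A,B})$ misses $V(A)\cap V(B)$, so it misses $A$ or misses $B$.
Let $\T$ consist of those $(A,B)$ for which it misses $A$.
For any three members of $\T$, the component $\beta(Z_{A_1,B_1}\cup Z_{A_2,B_2}\cup Z_{A_3,B_3})$ misses $A_1\cup A_2\cup A_3$.
Hence $\T$ is a tangle of order $N$.

Let $M$ be the model given by Theorem \ref{grid}.
By Lemma \ref{gridthorns}, $G^*$ has $t+z$ thorns, each meeting at least $t$ columns of $M$.
They are connected and meet $V(G)$, so at most $z$ of them fail to be subgraphs of $G$.
Keep $t$ that are subgraphs of $G$.

To see that $\beta$ controls them, let $Z\subseteq E(G)$ with $|Z|<t$, and let $Y=V(\beta(Z))$.
Since $\delta(Y)\subseteq Z$, there is a separation $(A,B)$ of order less than $t$ with $A=G-Y$.
The component $\beta(Z_{A,B})$ meets $Y\subseteq V(B)$, because it contains $\beta(Z\cup Z_{A,B})$.
So $(A,B)\in\T$, and therefore every column meets $Y$.
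Thus every column with no edge in $Z$ lies in $\beta(Z)$.
Each thorn meets at least $t$ columns, and so it meets such a column.
\end{proof}

\section{Erd\H{o}s--P\'osa property}\label{sec:EP}

We first destroy the $H$-immersions that lie within one component.
For connected $H$, this already proves Theorem \ref{strong}.

\begin{lemma}\label{onecomp}
For every graph $H$ and all $k\ge1$ and $z\ge0$, there is $\xi$ with the following property.
If a $z$-good graph $G$ does not have $k$ edge-disjoint $H$-immersions, then there is $Z\subseteq E(G)$ with $|Z|\le\xi$ such that no component of $G-Z$ contains an $H$-immersion.
\end{lemma}

\begin{proof}
Call a graph {\em rich} if it contains an $H$-immersion.
By Theorem \ref{control} and Lemma \ref{pack}, there is $\theta$, depending only on $H$, $k$ and $z$, such that $G$ has no haven of order $\theta$ whose values are all rich.
We show that $\xi=2k\theta$ suffices.

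Let $r\ge0$ be maximum such that $G-Z_0$ has at least $r$ rich components for some set $Z_0$ of at most $r\theta$ edges.
Then $r<k$, and by maximality $G-Z_0$ has exactly $r$ rich components.
Let $C$ be one of them.
For every $Z\subseteq E(G)$ with $|Z|\le\theta$, the graph $C-Z$ has at most one rich component, since otherwise $Z_0\cup(Z\cap E(C))$ contradicts the maximality of $r$.

Suppose that $C-Z$ has a rich component for every such $Z$, and let $\beta(Z)$ be the component of $G-Z$ containing it.
If $Z\subseteq Z'$, then the rich component of $C-Z'$ lies in the unique rich component of $C-Z$, so $\beta(Z')\subseteq\beta(Z)$.
Thus $\beta$ is a haven of order $\theta$ in $G$ whose values are all rich, a contradiction.

So from each rich component of $G-Z_0$ we can delete at most $\theta$ edges and leave no rich component.
Together with $Z_0$, these are at most $2r\theta$ edges.
\end{proof}

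Theorems \ref{main} and \ref{strong} follow from the case $z=0$ of the next theorem.

\begin{theorem}\label{final}
For every graph $H$ and all $k\ge1$ and $z\ge0$, there is an integer $f(H,k,z)$ with the following property.
If a $z$-good graph $G$ does not have $k$ edge-disjoint $H$-immersions, then $G-Z$ has no $H$-immersion for some $Z\subseteq E(G)$ with $|Z|\le f(H,k,z)$.
\end{theorem}

\begin{proof}
We use induction on the number $c$ of components of $H$.
By Lemma \ref{onecomp}, we can delete at most $\xi$ edges from $G$ to obtain a graph $G'$ in which no component contains an $H$-immersion.
If $c\le1$ we are done, so let $c\ge2$.
Every component of $G'$ is $(z+\xi)$-good.

A {\em part} of $H$ is a union of at least one and at most $c-1$ of its components.
A part $J$ is {\em rare} if fewer than $ck$ components of $G'$ contain a $J$-immersion.
Consider each rare part $J$, and each component $C$ of $G'$ that contains a $J$-immersion but not $k$ edge-disjoint ones.
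By induction, some set of at most $f(J,k,z+\xi)$ edges destroys all $J$-immersions in $C$.
Delete all these sets from $G'$, obtaining $G''$.
The total number of edges deleted from $G$ is at most
\[
f(H,k,z):=\xi+ck\sum_{J\text{ a part of }H}f(J,k,z+\xi).
\]

Suppose that $G''$ has an $H$-immersion.
Group the components of $H$ according to the component of $G'$ into which they are mapped.
This splits $H$ into parts $J_1,\dots,J_s$, with $2\le s\le c$, which are mapped into distinct components $C_1,\dots,C_s$ of $G'$.

If $J_i$ is rare, then $C_i$ has $k$ edge-disjoint $J_i$-immersions, since a $J_i$-immersion in $C_i$ survives in $G''$.
Assign $C_i$ to each such $J_i$.
Then, to each remaining $J_i$ in turn, assign $k$ unassigned components of $G'$ that each contain a $J_i$-immersion.
This is possible because there are at least $ck$ candidates, and at most $(c-1)k$ components are assigned to the other parts.
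Now each $J_i$ has $k$ edge-disjoint immersions in the components assigned to it, and different parts use different components.
Combining them gives $k$ edge-disjoint $H$-immersions in $G$, a contradiction.
\end{proof}

We finish with the half-integral theorem.

\begin{proof}[Proof of Theorem \ref{half}]
Let $f$ be given by Theorem \ref{strong}, and let $G_2$ be obtained from $G$ by replacing each edge by two copies.
All edge-cuts of $G_2$ have even size, so $G_2$ is good.
If $G_2$ has $k$ edge-disjoint $H$-immersions, then their paths project to paths of $G$ that give the first outcome.
Otherwise, $G_2-Z_2$ has no $H$-immersion for some set $Z_2$ of at most $f(k)$ edges.
Let $Z$ be the set of edges of $G$ with a copy in $Z_2$.
A half-integral $H$-immersion in $G-Z$ would lift to an $H$-immersion in $G_2-Z_2$, by giving different copies of an edge to the paths that use it.
So $Z$ gives the second outcome.
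\end{proof}

\end{document}
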